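\documentclass[11pt]{scrartcl}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Computing a Small Necessarily Agreeable Set for Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A group of $n$ agents ranks $m$ items. A subset of the items is \emph{necessarily agreeable} if the rankings alone guarantee that no agent prefers its complement. Manurangsi and Suksompong showed that $\frac m2+O(\sqrt{m\log\log m})$ items suffice when $n$ is constant, and later improved this to $\frac m2+O(\log m)$. We remove the restriction on the number of agents and find the optimal dependence on both parameters: for all $n\geq3$ and $m\geq1$, the number of items needed in the worst case is $\frac m2+\Theta\left(n\log\left(1+\frac mn\right)\right)$. A set of this size can be computed deterministically in time polynomial in $n$ and $m$. We also show that the guarantee is optimal from the viewpoint of approximation. Improving the second term by more than an absolute constant factor is NP-hard, even on instances that admit a necessarily agreeable set of exactly $\frac m2$ items.
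\end{abstract}

\section{Introduction}

Suppose that a group of agents is to share a selection from a set of indivisible items. A modest requirement is that the selection be \emph{agreeable}: no member of the group should wish to trade it for the items that were left out. Taking everything meets this requirement, and the question is how few items are enough. Suksompong \cite{Suksompong16}, who introduced the problem, showed that for $n$ agents with monotonic preferences over $m$ items, the answer in the worst case is $\min\{\lfloor\frac{m+n}{2}\rfloor,m\}$. For additive utilities, a set of this size can be found efficiently \cite{GoldbergHoIg22}.

These results use the agents' preferences over subsets. Often, however, an agent reports only a ranking of the single items. We then need a set that is \emph{necessarily agreeable}, that is, agreeable under all responsive preferences that extend the rankings. Such a set contains at least half of the items, so the quantity of interest is its \emph{excess}, the amount by which its size exceeds $\frac m2$. For one or two agents, an excess of at most $1$ suffices \cite{Suksompong16}. Manurangsi and Suksompong \cite{ManurangsiSu17} obtained an excess of $O(\sqrt{m\log\log m})$ for any constant number of agents and asked for the optimal bound. In the journal version of their work \cite{ManurangsiSu19}, they answered this question for constant $n\geq3$. The answer is $\Theta(\log m)$, and it rests on the results of Bohus \cite{Bohus90} and of Newman, Neiman, and Nikolov \cite{NewmanNeNi12} on the discrepancy of permutations.

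This leaves open how the excess depends on the size of the group. The existing approach first chooses a set that splits every initial segment of every ranking evenly up to an error $D$, and then adds $O(D)$ favorite items of each agent, for an excess of $O(nD)$. Bohus's theorem then gives $O(n^2\log m)$, and the bound $D=O(\sqrt n\log m)$ of Spencer, Srinivasan, and Tetali \cite{SpencerSrTe01,Srinivasan97} gives $O(n^{3/2}\log m)$. Better discrepancy bounds cannot make the estimate $O(nD)$ linear in $n$, because $D$ can be $\Omega(\sqrt n)$ as soon as $m\geq n$ (see, e.g., \cite{Spencer85}). In this paper, we determine the worst-case excess up to an absolute constant factor for all $n\geq 3$ and all $m$, and we show that the same quantity governs the approximability of the problem.

In Section~\ref{sec:upper}, we prove our main result: a deterministic polynomial time algorithm achieves an excess of $O(n\log(1+m/n))$. The main idea is to allow larger rounding errors further down the rankings, and to pay for these errors jointly. Extra weight that is spread evenly over the items benefits all agents at once, and the benefit grows with the length of the initial segment.

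Next, in Section~\ref{sec:lower}, we give a matching lower bound by combining disjoint three-agent instances in the style of \cite{NewmanNeNi12,ManurangsiSu19}. Thus, for $3\leq n\leq m$, knowing only the rankings multiplies the worst-case excess by $\Theta(\log(1+m/n))$.

Finally, in Section~\ref{sec:hardness}, we compare our algorithm with the optimum of the given instance. We show that for three or more agents, it is NP-hard to distinguish an optimal excess of zero from one of $\Omega(n\log(1+m/n))$. Unless P $=$ NP, the best approximation ratio attainable in polynomial time for a minimum size necessarily agreeable set is therefore $1+\Theta\left(\frac nm\log\left(1+\frac mn\right)\right)$.

\section{Preliminaries}

There are $n$ agents and a set $S$ of $m$ items. A \emph{preference} is a complete and transitive relation $\succeq$ on the subsets of $S$. It is \emph{responsive} if a subset never becomes worse when an item is added to it, or when one of its items is exchanged for a weakly preferred item outside it. We are given only the agents' \emph{rankings}, i.e., the restrictions of their preferences to single items.

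\begin{definition}
A set $T\subseteq S$ is \emph{necessarily agreeable} if $T\succeq S\setminus T$ for every agent and every responsive preference $\succeq$ that extends her ranking.
\end{definition}

A \emph{prefix} of a linear order is a set formed by its first $j$ elements, for some $j\geq0$. We view each ranking as a linear order from best to worst, with ties broken arbitrarily.

\begin{lemma}[\cite{Suksompong16}]
\label{lem:prefix}
If $|T\cap P|\geq|P|/2$ for every prefix $P$ of every ranking, then $T$ is necessarily agreeable. For strict rankings, this condition is also necessary.
\end{lemma}

For a real vector $y$ indexed by items, we write $y(P)=\sum_{x\in P}y(x)$. A coordinate is \emph{fractional} if it lies strictly between $0$ and $1$. A \emph{coloring} is a vector with entries $\pm1$. If $\chi$ is the coloring that equals $1$ exactly on $T$, then the condition in Lemma~\ref{lem:prefix} reads $\chi(P)\geq0$, and the excess of $T$ is $\chi(S)/2$.

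Our bounds are stated in terms of
\[
\Lambda=\Lambda(n,m):=n\log_2\left(1+\frac mn\right),
\]
which satisfies $\min\{n,m\}\leq\Lambda\leq2m$. We will also use the estimate
\begin{equation}
\label{eq:lambda}
\Lambda\leq5\min\{n,m\}\cdot\lfloor\log_4(m/\nu)\rfloor\qquad\text{for }0<\nu\leq\min\{n,m/4\}.
\end{equation}
To see this, let $d=\lfloor\log_4(m/\nu)\rfloor\geq1$. Then $\Lambda\leq2m\leq5md$, and $m/n<4^{d+1}$ gives $\Lambda\leq(2d+3)n\leq5nd$. From now on, all constants hidden in asymptotic notation are absolute.

\section{Upper Bound}
\label{sec:upper}

In this section, we prove our main theorem.

\begin{theorem}
\label{thm:main}
For any rankings of $n$ agents over $m$ items, there exists a necessarily agreeable set of size at most
\[
\frac m2+300\,n\log_2\left(1+\frac mn\right).
\]
Such a set can be computed by a deterministic algorithm in time polynomial in $n$ and $m$.
\end{theorem}

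By Lemma~\ref{lem:prefix}, this is the case $y\equiv\frac12$ of the following more general statement.

\begin{theorem}
\label{thm:rounding}
Given $n$ linear orders on $S$ and a rational vector $y\in[0,1]^S$, we can compute in deterministic polynomial time a set $T\subseteq S$ such that $|T|\leq y(S)+300\Lambda$ and $|T\cap P|\geq y(P)$ for every prefix $P$ of every order.
\end{theorem}

As in the algorithms of Bohus \cite{Bohus90} and of Karmarkar and Karp \cite{KarmarkarKa82}, we proceed in rounds that halve the number of fractional coordinates. Each round will increase the total weight by $O(n)$ without decreasing the weight of any prefix.

Our first tool is a partial coloring lemma in the tradition of Beck \cite{Beck81} and Spencer \cite{Spencer85}. Its proof walks along the faces of a polytope, following Lovett and Meka \cite{LovettMe15}, and is guided by a potential function, as in the deterministic algorithms of \cite{LevyRaRo17,PesentiVl23}; see also Larsen \cite{Larsen19}. A quadratic potential is enough for our purposes, and it lets us work in exact rational arithmetic.

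\begin{lemma}
\label{lem:partial}
Let $A$ be a finite set and $y\in[0,1]^A$ a rational vector. Let $\mathcal H$ and $\mathcal J$ be lists of subsets of $A$, where each entry $J$ of $\mathcal J$ has a positive integer tolerance $s_J$, and let $W=\sum_{J\in\mathcal J}|J|/s_J^2$. In deterministic polynomial time, we can compute $z\in[0,1]^A$ such that
\[
z(H)=y(H)\text{ for all }H\in\mathcal H,\qquad|z(J)-y(J)|\leq s_J\text{ for all }J\in\mathcal J,
\]
and at most $|\mathcal H|+8W+|A|/8$ coordinates of $z$ are fractional.
\end{lemma}

\begin{proof}
Call $z\in[0,1]^A$ \emph{feasible} if it satisfies the displayed constraints, and call $J$ \emph{tight} if $|z(J)-y(J)|=s_J$. Define
\[
Q(w)=\sum_{J\in\mathcal J}\frac{w(J)^2}{s_J^2}\qquad\text{and}\qquad\Phi(z)=\|z-y\|_2^2-8Q(z-y).
\]
Starting from $z=y$, we maintain a feasible point with $\Phi(z)\geq0$. Let $V$ be the space of vectors $w$ that are supported on the fractional coordinates of $z$ and satisfy $w(H)=0$ for all $H\in\mathcal H$ and $w(J)=0$ for all tight $J$.

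Suppose that $k=\dim V>8W$, and let $w_1,\dots,w_k$ be an orthogonal basis of $V$. Bessel's inequality, applied to the indicator vector of each $J$, gives
\[
\sum_{l=1}^k\frac{Q(w_l)}{\|w_l\|_2^2}\leq W.
\]
Hence some basis vector $w$ satisfies $8Q(w)<\|w\|_2^2$, so the function $\theta\mapsto\Phi(z+\theta w)$ is convex. The values of $\theta$ for which $z+\theta w$ is feasible form a compact interval with $0$ in its interior. By convexity, we can move to one of its endpoints without decreasing $\Phi$. All integral coordinates and tight sets remain so. In addition, either a coordinate $x$ with $w(x)\neq0$ becomes integral, or a set $J$ with $w(J)\neq0$ becomes tight. The dimension of $V$ therefore drops.

After at most $|A|$ moves, we have $\dim V\leq8W$. Every tight set contributes $1$ to $Q(z-y)$, and $\Phi(z)\geq0$ implies $Q(z-y)\leq\|z-y\|_2^2/8\leq|A|/8$. Thus $V$ is defined by at most $|\mathcal H|+|A|/8$ equations on the fractional coordinates, which gives the claimed bound on their number.

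It remains to bound the size of the numbers involved. Since $V$ is the kernel of a $0/1$ matrix, Gaussian elimination and Gram--Schmidt orthogonalization yield in polynomial time an orthogonal basis of integer vectors whose bit length is polynomial in $|A|$. A move multiplies a common denominator of $y$ and $z$ by $|w(x)|$ or $|w(J)|$, where $x$ or $J$ is the constraint that stops the move. Each move therefore adds only polynomially many bits in $|A|$ to this denominator.
\end{proof}

Next, we apply the lemma to prefixes. The point of the following statement is that the error is bounded by an absolute constant near the top of each order, however many orders there are.

\begin{lemma}
\label{lem:halving}
Let $r>0$ be rational. Given $n$ linear orders on a set $A$ with $|A|\leq r$ and a rational vector $y\in[0,1]^A$, we can compute in deterministic polynomial time a vector $z\in[0,1]^A$ with at most $r/2$ fractional coordinates such that every prefix $P$ of every order satisfies
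\[
|z(P)-y(P)|\leq\max\left\{33,\ \frac{132n}{r}|P|\right\}.
\]
\end{lemma}

\begin{proof}
For $j\geq1$, let $\ell(j)$ be the least integer $\ell\geq0$ with $j\leq4^\ell r/n$. This function is nondecreasing, and
\begin{equation}
\label{eq:level}
4^{\ell(j)}\leq\max\{1,4nj/r\}.
\end{equation}
For each order, with $P_j$ denoting its prefix of length $j$, we do the following for $j=1,\dots,|A|$.
\begin{itemize}
\item If $8^{\ell(j)+1}$ divides $j$, put $P_j$ in $\mathcal H$.
\item If $4^{\ell(j)}$ divides $j$, put $P_j\setminus P_{j^-}$ in $\mathcal J$ with tolerance $32\cdot4^{\ell(j)}$, where $j^-$ is the largest multiple of $8^{\ell(j)+1}$ that is at most $j$.
\end{itemize}
For any positive integer $b$, at most $4^\ell r/(nb)$ positive multiples $j$ of $b$ have $\ell(j)=\ell$. Summing over the $n$ orders, we get
\[
|\mathcal H|\leq\sum_{\ell\geq0}\frac{4^\ell r}{8^{\ell+1}}=\frac r4
\qquad\text{and}\qquad
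W\leq\sum_{\ell\geq0}r\cdot\frac{8^{\ell+1}}{(32\cdot4^\ell)^2}=\frac r{64}.
\]
Lemma~\ref{lem:partial} thus yields a vector $z$ with at most $\frac r4+\frac r8+\frac r8=\frac r2$ fractional coordinates.

To bound the errors, fix an order, and suppose first that $4^{\ell(j)}$ divides $j$. Since $\ell$ is nondecreasing, either $j^-=0$ or $8^{\ell(j^-)+1}$ divides $j^-$. In both cases $z(P_{j^-})=y(P_{j^-})$, and so $|z(P_j)-y(P_j)|\leq32\cdot4^{\ell(j)}$.

For an arbitrary $j$, let $j'$ be the largest multiple of $4^{\ell(j)}$ that is at most $j$. Either $j'=0$ or $4^{\ell(j')}$ divides $j'$, so the error on $P_{j'}$ is at most $32\cdot4^{\ell(j)}$. The set $P_j\setminus P_{j'}$ has fewer than $4^{\ell(j)}$ elements. Hence the error on $P_j$ is at most $33\cdot4^{\ell(j)}$, and \eqref{eq:level} completes the proof.
\end{proof}

We can now prove the theorem. Each of the two terms in the error bound of Lemma~\ref{lem:halving} will be paid for in advance, at a cost of $O(n)$.

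\begin{proof}[Proof of Theorem~\ref{thm:rounding}]
Let $k=\lfloor\log_2(1+m/n)\rfloor$. We modify $y$ in $k$ rounds, with parameters $r=m,m/2,\dots,m/2^{k-1}$. At the start of a round, at most $r$ coordinates are fractional. The round consists of three steps.
\begin{enumerate}
\item For each order in turn, go through the items from the top and raise their coordinates to $1$. Stop as soon as the total increase during this pass is at least $33$, or the order is exhausted.
\item Replace every fractional coordinate $y(x)$ by $\min\{1,y(x)+132n/r\}$.
\item Let $A$ be the set of coordinates that are still fractional. Apply Lemma~\ref{lem:halving} to the restrictions of $y$ and of the orders to $A$, and replace $y$ on $A$ by the resulting vector.
\end{enumerate}
The first two steps create no new fractional coordinates. Therefore $|A|\leq r$, and at most $r/2$ coordinates are fractional at the end of the round.

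We claim that a round does not decrease $y(P)$ for any prefix $P$ of any order. If $P\cap A=\emptyset$, then no coordinate in $P$ decreases. Otherwise, consider the pass for this order in Step~1. It visits no item of $A$, so it stops within $P$ after adding at least $33$ to $y(P)$. Step~2 adds exactly $132n/r$ to each coordinate in $A$. The first two steps thus increase $y(P)$ by at least $33+\frac{132n}{r}|P\cap A|$. Since $P\cap A$ is a prefix of the restricted order, this covers the loss in Step~3.

The three steps increase $y(S)$ by at most $34n$, $132n$, and $132n$, respectively; the last bound is Lemma~\ref{lem:halving} for the prefix $A$ itself. After the $k$ rounds, the number of fractional coordinates is at most
\[
\frac m{2^k}\leq\frac{2mn}{m+n}\leq2\min\{n,m\}\leq2\Lambda.
\]
We raise them to $1$ and let $T$ be the support of the resulting vector. No prefix has lost weight, and the total weight has grown by at most $298nk+2\Lambda\leq300\Lambda$.

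Finally, Step~2 multiplies a common denominator of $y$ by at most $m$, and Step~3 adds only polynomially many bits in $m$ to it, as noted in the proof of Lemma~\ref{lem:partial}. Hence the algorithm runs in polynomial time.
\end{proof}

\section{Lower Bound}
\label{sec:lower}

We now show that Theorem~\ref{thm:main} is tight up to the constant factor whenever there are at least three agents. As mentioned in the introduction, the excess need not exceed $1$ for fewer agents.

\begin{theorem}
\label{thm:lower}
For all $n\geq3$ and $m\geq1$, there exist strict rankings for which every necessarily agreeable set has size at least $\frac m2+\frac1{420}\,n\log_2\left(1+\frac mn\right)$.
\end{theorem}

We use the cyclic recursion of Newman, Neiman, and Nikolov \cite{NewmanNeNi12}, and analyze it through increments that sum to zero, as Franks \cite{Franks18} does. Our version splits into parts of unequal sizes. This allows an additional parameter $t$, which we will need in Section~\ref{sec:hardness}.

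Define three orders $\pi_1,\pi_2,\pi_3$ on a finite set $X$ as follows. If $|X|<4$, they are arbitrary. Otherwise, let $k=\lfloor(|X|-1)/3\rfloor$, and split $X$ into parts $X_1,X_2,X_3$ of sizes $k+1$, $k$, and $|X|-2k-1$. The order $\pi_i$ lists $X_i$, then $X_{i+1}$, and then $X_{i+2}$, with indices modulo $3$. Within each part, it uses the recursively defined order $\pi_i$ of that part.

\begin{lemma}
\label{lem:tree}
Let $d\geq0$ be an integer with $|X|\geq4^d$. Let $\chi$ be a coloring of $X$, let $t\in[-1,1]$, and put $\varphi(x)=\chi(x)-t$. Then there are prefixes $P_i$ of $\pi_i$, for $i=1,2,3$, such that
\[
\varphi(P_1)+\varphi(P_2)+\varphi(P_3)-\frac32\varphi(X)\leq-\frac{(1-|t|)d}{4}.
\]
\end{lemma}

\begin{proof}
We use induction on $d$. For $d=0$, take all three prefixes to be empty if $\varphi(X)\geq0$, and all equal to $X$ otherwise.

For $d\geq1$, each part has size at least $k\geq(4^d-1)/3\geq4^{d-1}$. Take the three prefixes that the induction hypothesis provides for a part $X_l$. They extend to prefixes in $X$ by adding nothing in $\pi_l$, adding $X_{l+1}\cup X_{l+2}$ in $\pi_{l+1}$, and adding $X_{l+2}$ in $\pi_{l+2}$. In passing from $X_l$ to $X$, the left-hand side of the inequality changes by
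\[
\delta_l=\frac{\varphi(X_{l+2})-\varphi(X_{l+1})}{2}.
\]
We have $\delta_1+\delta_2+\delta_3=0$. Since $|X_1|=|X_2|+1$, the number $2\delta_3=\varphi(X_2)-\varphi(X_1)$ is an odd integer plus $t$, so $|\delta_3|\geq(1-|t|)/2$. It follows that $\delta_l\leq-(1-|t|)/4$ for some $l$, and this choice of $l$ completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
If $m\leq3$, let every item be ranked first by some agent. All items must then be chosen, so the excess is $m/2\geq\Lambda/4$.

If $m\geq4$, let $g=\min\{\lfloor n/3\rfloor,\lfloor m/4\rfloor\}$ and $d=\lfloor\log_4(m/g)\rfloor$. Partition $S$ into $g$ sets of size at least $4^d$. To each of these sets $X$, assign three agents who rank $X$ above all other items, in the orders $\pi_1,\pi_2,\pi_3$. The rest of the rankings is arbitrary. The coloring $\chi$ of a necessarily agreeable set is nonnegative on all prefixes, so Lemma~\ref{lem:tree} with $t=0$ gives $\chi(X)\geq d/6$ for each $X$. The excess is therefore at least $gd/12$. Since $g\geq\min\{n,m\}/7$, this is at least $\Lambda/420$ by \eqref{eq:lambda}.
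\end{proof}

\section{Hardness of Approximation}
\label{sec:hardness}

Theorem~\ref{thm:lower} does not rule out an algorithm that does much better on instances whose optimum is small. The goal of this section is to show that no efficient algorithm of this kind exists unless P $=$ NP, whether the number of agents is fixed or grows with the number of items.

\begin{theorem}
\label{thm:hardness}
There is an absolute constant $c>0$ with the following property. Let $n=n(m)\geq3$ be any integer-valued function that is bounded by a polynomial in $m$ and computable in time polynomial in $m$. Given strict rankings of $n(m)$ agents over $m$ items, it is NP-hard to distinguish between the following cases:
\begin{itemize}
\item (YES) some necessarily agreeable set has size $\frac m2$;
\item (NO) every necessarily agreeable set has size at least $\frac m2+c\,n\log_2\left(1+\frac mn\right)$.
\end{itemize}
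\end{theorem}

The optimum is always at least $m/2$, so the algorithm of Theorem~\ref{thm:main} has approximation ratio at most $1+600\Lambda/m$. By Theorem~\ref{thm:hardness}, achieving any ratio below $1+2c\Lambda/m$ is NP-hard.

Like Charikar, Newman, and Nikolov \cite{CharikarNeNi11}, who proved an analogous result for the discrepancy of general set systems, we start from \textsc{2-2 Set Splitting}. An instance consists of $K$ sets, each containing four distinct variables. An assignment of values $\pm1$ to the variables \emph{satisfies} a set if its four values sum to zero. The instance is \emph{satisfiable} if some assignment satisfies all sets, and \emph{$\gamma$-unsatisfiable} if every assignment leaves at least $\gamma K$ sets unsatisfied. We use the following form of a theorem of Guruswami \cite{Guruswami04}, due to Spielman and Zhang.

\begin{lemma}[{\cite[Lemma 3.2]{SpielmanZh22}}]
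\label{lem:splitting}
There is a constant $\gamma>0$ such that it is NP-hard to distinguish satisfiable from $\gamma$-unsatisfiable instances of {\normalfont\scshape 2-2 Set Splitting} in which every variable belongs to at most three sets.
\end{lemma}

All instances below are of this kind and have no unused variables. Note that taking disjoint copies of an instance preserves both satisfiability and $\gamma$-unsatisfiability.

We will assemble the rankings from ordered lists of items, which we call \emph{segments}. For a segment $C$ and a coloring $\chi$, define
\[
s(C)=\max_P\,\max\{-\chi(P),\ \chi(C\setminus P)\}\geq0,
\]
where $P$ ranges over the prefixes of $C$. Most of the work lies in the next lemma.

\begin{lemma}
\label{lem:segments}
There are an even integer $\kappa>0$ and a constant $\beta\in(0,1)$ with the following property. Suppose that we are given an instance with $K$ sets, an integer $d\geq1$, and a set $U$ of items whose size is even and at least $4^dL$, where $L=\kappa K$. In time polynomial in $|U|$, we can construct for each $i\in\{1,2,3\}$ a partition of $U$ into possibly empty segments $C_{i,-L},\dots,C_{i,L}$ such that:
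\begin{enumerate}
\item[(a)] If an item belongs to $C_{1,h_1}$, $C_{2,h_2}$, and $C_{3,h_3}$, then $h_1+h_2+h_3=0$.
\item[(b)] If the instance is satisfiable, then some coloring has sum $0$ on every segment and sum at least $-2$ on every prefix of a segment.
\item[(c)] If the instance is $\gamma$-unsatisfiable, then every coloring has $\sum_{i,h}s(C_{i,h})\geq\beta Ld$.
\end{enumerate}
\end{lemma}

The idea is to represent a variable by the average color $t$ of $4^d$ items. We compare prefix sums so as to force this average to be spread evenly over the items. Lemma~\ref{lem:tree} then imposes a cost of order $d$ unless $t$ is close to $\pm1$.

\begin{proof}
Let $M=4^d$. An \emph{array} is a set of $M$ items indexed by $1,\dots,M$; different arrays are disjoint. Given a coloring $\chi$, an array $A$, and an order $\pi$ on the indices, let $A_\pi(j)$ be the sum of $\chi$ over the first $j$ items of $A$ in the order $\pi$. We omit the subscript for the natural order. A \emph{condition} is a linear inequality between such functions. Its \emph{violation} is the least $s\geq0$ such that it holds up to an additive error $s$ for all $j=0,\dots,M$. A coloring is \emph{perfect} if it is constant on each array and satisfies all conditions with equality.

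We construct a system of conditions, simplify it twice, and then turn it into segments.

\medskip\noindent\emph{Step 1: Encoding the instance.}
Let $\pi_1,\pi_2,\pi_3$ be the orders from Lemma~\ref{lem:tree} on $\{1,\dots,M\}$, and let $\rho$ be the reverse of $\pi_3$. Define two further orders
\[
\mathrm{e}=(2,4,\dots,M,1,3,\dots,M-1),\qquad\mathrm{o}=(1,3,\dots,M-1,2,4,\dots,M).
\]
For each variable $v$, create four arrays $F=F^v$, $Z$, $Z'$, and $X$, with the nine conditions
\begin{align}
Z&\geq F,&F&\geq Z_{\mathrm e},&F&\geq Z_{\mathrm o},\label{eq:below}\\
Z'&\leq F,&F&\leq Z'_{\mathrm e},&F&\leq Z'_{\mathrm o},\label{eq:above}\\
X_{\pi_1}&\geq F,&X_{\pi_2}&\geq F,&X_\rho&\leq F.\label{eq:tree}
\end{align}
For each set $E$ of the instance, add the conditions $\sum_{v\in E}F^v\geq0$ and $\sum_{v\in E}F^v\leq0$. A satisfying assignment yields a perfect coloring: give all four arrays of $v$ the value of $v$.

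Now consider an arbitrary coloring and a variable $v$. Let $s=s_v$ be the total violation of its nine conditions, let $t=t_v=F(M)/M$, and put $G(j)=F(j)-tj$. We have
\[
Z_{\mathrm e}(j)+Z_{\mathrm o}(j)=
\begin{cases}
Z(2j)&\text{if }j\leq M/2,\\
Z(M)+Z(2j-M)&\text{if }j>M/2.
\end{cases}
\]
Since $G(M)=0$, the conditions \eqref{eq:below} give $2G(j)\geq G(j')-4s$, where $j'$ is $2j$ or $2j-M$, respectively. Choosing $j$ to minimize $G$, we find that $G\geq-4s$ everywhere. Symmetrically, \eqref{eq:above} gives $G\leq4s$.

Let $\varphi=\chi-t$ on $X$, and take the prefixes $P_1,P_2,P_3$ from Lemma~\ref{lem:tree}. By \eqref{eq:tree}, we have $\varphi(P_1)\geq-5s$, $\varphi(P_2)\geq-5s$, $\varphi(X\setminus P_3)\leq5s$, and $\varphi(X)\leq s$. Therefore
\[
-\frac{(1-|t|)d}{4}\geq\varphi(P_1)+\varphi(P_2)-\varphi(X\setminus P_3)-\frac12\varphi(X)\geq-16s,
\]
which means that $(1-|t_v|)d\leq64s_v$.

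Assign to each variable $v$ a value $\xi_v\in\{-1,1\}$ closest to $t_v$. If $s_E$ is the total violation of the two conditions of a set $E$, then taking $j=M$ gives $|\sum_{v\in E}t_v|\leq s_E/M\leq s_E/d$. Hence every set $E$ that $\xi$ leaves unsatisfied has
\[
2d\leq d\,\Bigl|\sum_{v\in E}\xi_v\Bigr|\leq s_E+64\sum_{v\in E}s_v.
\]
We sum over these sets and recall that each variable belongs to at most three of them. If the instance is $\gamma$-unsatisfiable, it follows that every coloring has total violation at least $\gamma Kd/96$.

\medskip\noindent\emph{Step 2: Making every array occur three times.}
The arrays $Z,Z',X$ already occur in exactly three conditions. An array $F^v$ occurs in $k$ conditions, where $9\leq k\leq15$, and always in the natural order. Replace its occurrences by distinct arrays $F^{(1)},\dots,F^{(k)}$, and add the $k$ conditions
\[
F^{(1)}\geq F^{(2)},\quad\dots,\quad F^{(k-1)}\geq F^{(k)},\quad F^{(k)}\geq F^{(1)}.
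\]
Perfect colorings carry over to the new system. Conversely, under any coloring, each function $F^{(l)}$ differs from $F^{(1)}$ by at most the total violation of these $k$ conditions. Using $F^{(1)}$ as $F^v$ for every $v$, we obtain a coloring for the system of Step~1 whose total violation is at most $15$ times as large. For a $\gamma$-unsatisfiable instance, the total violation is thus always at least $\gamma Kd/1440$. We call the arrays of the current system \emph{primary}.

\medskip\noindent\emph{Step 3: Removing negative signs.}
Write every condition in the form $\sum\pm A_\pi\geq0$. We replace each term using its own chain of new arrays and conditions.
\begin{itemize}
\item For a term $+A_\pi$, add $A_\pi+Y\geq0$ and $Y+Y'\leq0$, and replace the term by $+Y'$.
\item For a term $-A_\pi$, add $A_\pi+Y\leq0$, $Y+Y'\geq0$, and $Y'+Y''\leq0$, and replace the term by $+Y''$.
\end{itemize}
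A perfect coloring extends by alternating the colors along each chain. Under any coloring, a new term exceeds the term it replaces by at most the total violation of the added conditions in its chain. Hence the lower bound of $\gamma Kd/1440$ continues to hold.

Every condition now states that a sum of two or four terms, on distinct arrays, is at least $0$ or at most $0$. Each primary array occurs in exactly three conditions, none of which contains another primary array. Every other array occurs in exactly two conditions.

\medskip\noindent\emph{Step 4: Constructing the segments.}
We give each condition a distinct label $(i,h)$, consisting of a \emph{direction} $i\in\{1,2,3\}$ and an integer \emph{level} $h$. We also give each array a point $(p_1,p_2,p_3)\in\mathbb Z^3$ with coordinate sum zero, such that $p_i=h$ whenever the array occurs in the condition labeled $(i,h)$.

To do so, number the primary arrays $1,\dots,a$. The $h$th of them gets the point $(h,h,-2h)$, and its three conditions get the labels $(1,h)$, $(2,h)$, and $(3,-2h)$. The remaining conditions get the distinct levels $a+1,a+2,\dots$. The conditions that were rewritten in Step~3 get direction $1$. Each chain has at least one condition strictly between its first condition and the rewritten condition to which it leads. Since three directions are available, we can choose the directions of these intermediate conditions so that consecutive conditions differ. The two conditions of a non-primary array then prescribe two different coordinates of its point, and we choose the third to make the sum zero.

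There are $O(K)$ arrays and conditions. For a sufficiently large even constant $\kappa$, there are therefore at most $L/2$ arrays, and all coordinates lie in $[-L,L]$. Give each item the point of its array, and create for it a \emph{twin} item with the same point. This uses at most $LM\leq|U|$ items. Group the remaining items of $U$ into pairs of twins with the point $(0,0,0)$. Let $C_{i,h}$ consist of all items whose point has $p_i=h$. This ensures (a).

To order $C_{i,h}$, we divide it into \emph{packets} of two or four items. If a condition has label $(i,h)$, then for $j=1,\dots,M$, its $j$th packet contains, for each of its terms $A_\pi$, the $j$th item of $A$ in the order $\pi$. The twins of the items in such a packet form another packet. All other items of $C_{i,h}$ come in pairs of twins, and each pair is a packet. We list the packets one after another. If the condition has the form ``$\geq0$'', its packets $1,\dots,M$ come first, in this order. If it has the form ``$\leq0$'', its packets $M,\dots,1$ come last, in this order. The order is otherwise arbitrary.

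If the instance is satisfiable, extend a perfect coloring to $U$ so that twins have opposite colors. Every packet then has sum zero, which proves (b). For (c), observe that each value taken by the left-hand side of the condition labeled $(i,h)$ is the sum of $\chi$ over a prefix of $C_{i,h}$ in the case ``$\geq0$'', and over a suffix in the case ``$\leq0$''. Its violation is thus at most $s(C_{i,h})$. As the labels are distinct, (c) holds with $\beta=\gamma/(1440\kappa)$.
\end{proof}

It remains to arrange the segments into rankings. When there are many agents, each segment can have an agent who ranks it near the top. When there are few, property (a) allows three agents to control all of the segments together.

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
Let $d_0=\lceil192/\beta\rceil$. Take an instance from Lemma~\ref{lem:splitting} with $K_0$ sets, and let $L_0=\kappa K_0$. By taking disjoint copies, we may assume that $L_0\geq4^{d_0}$. Set $m=L_0^4$, which is even, and $n=n(m)$. Two special items occupy the first two positions of every ranking, and two others occupy the last two. We arrange the remaining $m-4$ items in one of two ways. In both, any agents left over copy an existing ranking.

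\emph{Few agents: $n\leq L_0^2$.} Let $g=\lfloor n/3\rfloor$, $L=L_0$, and $d=\lfloor\log_4L_0\rfloor\geq d_0$. Since $gL_0^2\leq m/3$, we can split the $m-4$ items into $g$ parts, each of even size at least $L_0^2\geq4^dL$. Apply Lemma~\ref{lem:segments} to each part. For each part and each $i\in\{1,2,3\}$, one agent lists the segments $C_{i,-L},\dots,C_{i,L}$ of that part in this order, followed by the segments with first index $i$ of all other parts.

\emph{Many agents: $n>L_0^2$.} Let $\nu=\min\{n,m/4^{d_0}\}\geq L_0^2$ and $d=\lfloor\log_4(m/\nu)\rfloor\geq d_0$. Let $L$ be the largest multiple of $L_0$ that is at most $\nu/9$. Then $L\geq\nu/18$ and $4^dL\leq m/9$. Apply Lemma~\ref{lem:segments} to $L/L_0$ disjoint copies of the instance, with $U$ consisting of all $m-4$ items. There are $3(2L+1)\leq9L\leq n$ segments. For each segment $C_{i,h}$, one agent lists $C_{i,h}$ followed by the other segments with first index $i$.

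Both constructions take polynomial time.

(YES Case) Suppose that the instance is satisfiable. Use the colorings from Lemma~\ref{lem:segments}(b), and color the two top items $1$ and the two bottom items $-1$. Every prefix of every ranking has a nonnegative sum, and $\chi(S)=0$. We obtain a necessarily agreeable set of size $m/2$.

(NO Case) Suppose that the instance is $\gamma$-unsatisfiable, and let $\chi$ be the coloring of a necessarily agreeable set. We must show that $\chi(S)=\Omega(\Lambda)$.

With few agents, fix a part $U$, and define
\[
f_i(h)=2+\sum_{h'\leq h}\chi(C_{i,h'})\qquad\text{for }-L-1\leq h\leq L.
\]
By Lemma~\ref{lem:prefix}, we have $f_i(h-1)+\chi(P)\geq0$ for every prefix $P$ of $C_{i,h}$. It follows that all values of $f_i$ are nonnegative, that $-\chi(P)\leq f_i(h-1)$, and that $\chi(C_{i,h}\setminus P)\leq f_i(h)$. Thus $s(C_{i,h})\leq f_i(h-1)+f_i(h)$. By (a), an item in $C_{1,h_1}\cap C_{2,h_2}\cap C_{3,h_3}$ is counted exactly $\sum_i(L-h_i+1)=3(L+1)$ times in the sum of all values $f_i(h)$. Property (c) now gives
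\[
\beta Ld\leq2\sum_{i=1}^3\sum_{h=-L-1}^{L}f_i(h)=6(L+1)(\chi(U)+4),
\]
so $\chi(U)\geq\beta d/12-4$. Adding up the $g$ parts and the four special items, and using $\beta d\geq192$, we obtain
\[
\chi(S)\geq g\left(\frac{\beta d}{12}-8\right)\geq\frac{\beta gd}{24}.
\]
This is $\Omega(\Lambda)$, because $g\geq n/5$ and $d=\Omega(\log m)$.

With many agents, Lemma~\ref{lem:prefix} gives $\chi(P)\geq-2$ for every prefix $P$ of every segment $C$, including $P=C$. Hence $s(C)\leq\chi(C)+4$. There are at most $9L$ segments, and each item of $U$ lies in three of them, so (c) gives $\beta Ld\leq3\chi(U)+36L$. Consequently,
\[
\chi(S)\geq L\left(\frac{\beta d}{3}-16\right)\geq\frac{\beta Ld}{4}\geq\frac{\beta\nu d}{72}.
\]
Since $\nu\geq\min\{n,m\}/4^{d_0}$, this is $\Omega(\Lambda)$ by \eqref{eq:lambda}.
\end{proof}

\section{Conclusion}

We have shown that when $n\geq3$ agents rank $m$ items, a smallest necessarily agreeable set has size $\frac m2+\Theta(n\log(1+m/n))$ in the worst case. In particular, a fraction $\frac12+o(1)$ of the items suffices for all rankings if and only if $n=o(m)$. The upper bound is attained by a deterministic polynomial time algorithm, and it is NP-hard to improve its excess by more than a constant factor even when exactly half of the items suffice.

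Two questions remain for future work. Firstly, the constants in Theorems~\ref{thm:main} and~\ref{thm:lower} are far apart. We have not tried to optimize them, and we do not know the correct leading constant even for three agents. Secondly, our algorithm solves many linear systems, and it would be useful to obtain the same guarantee in time nearly linear in the total length of the rankings.

\end{document}
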